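\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Smallest singular values of two coupled matrices]
{All scaling limits of the smallest singular values of the product of two coupled random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the scaling limits of the smallest singular values of the product of two coupled complex Gaussian matrices of sizes $(N+\kappa)\times M$ and $M\times N$. Only $\kappa$ is fixed. The dimensions $M\ge N$ and the coupling matrix vary arbitrarily. There are six regimes, and the limiting kernels are written in terms of canonical products. Three regimes extend the hard edge transition of Akemann and Strahov, and of Liu, to every coupling matrix. The other three appear as soon as $M-N\to\infty$. For a scalar coupling $\mu$ they give a transition from the Bessel process, through the hard edge Pearcey process, to the Airy process, located at $\mu=(\sqrt M-\sqrt N)/(\sqrt M+\sqrt N)$.
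\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction}
For fixed $\nu$, the smallest squared singular values of a complex Gaussian $N\times(N+\nu)$ matrix converge after rescaling to the Bessel process \cite{F}. For a product of independent Gaussian matrices the limit is the Meijer G process of Kuijlaars and Zhang \cite{KZ}. Akemann and Strahov \cite{AS1,AS2} connected the two by means of a product of two matrices with a coupling parameter $\mu$. The main theorem of \cite{AS2} concerns fixed $\nu$ and $\mu=gN^{-k}$. It gives the Bessel process for $k>1$, an interpolating process for $k=1$, and the Meijer G process for $0\le k<1$.

The closest subsequent work is that of Liu \cite{Liu}. He replaced $\mu$ by a coupling matrix and found a double contour integral for the kernel, which is our starting point. He then derived four hard edge limits, for fixed $\nu$ and for couplings that are scalar up to a perturbation of fixed rank. Akemann, Checinski, Liu and Strahov \cite{ACLS} allowed further perturbations of finite rank. Silva and Zhang \cite{SZ} found the global density and local limits for scalar coupling.

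These results treat particular sequences of parameters. One would like to know the limit along every sequence, and whether any limits have been missed.

In this paper we answer both questions. We assume nothing about the coupling matrix or about $\nu$. For bounded $\nu$ the regime is decided by one number $\tau$, and for $\nu\to\infty$ by another number $\sigma$. We obtain six families of limits, and prove that all their members occur and that the smallest singular value has no other limit law. In particular, the transition of \cite{AS2} gives way to a hard-to-soft edge transition however slowly $\nu$ grows.

Two observations make it possible to work without assumptions. First, a M\"obius transformation turns the rational function in Liu's formula into a polynomial with real zeros. Such polynomials enjoy the classical Laguerre--P\'olya compactness, familiar in random matrix theory from Olshanski and Vershik \cite{OV}. Second, at the soft edge the phase function is a sum of elementary functions with a common double critical point. One explicit curve is a path of ascent for all of them.

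The entries are complex Gaussian throughout. The difference $\kappa$ of the two outer dimensions, which is zero in \cite{AS2}, is fixed as in \cite{Liu}. We do not treat $\kappa\to\infty$.

The results are stated in the rest of this section. Section \ref{S2} specialises them to scalar coupling and compares the kernels with known ones. Sections \ref{S3}--\ref{S5} prove convergence, and Section \ref{S6} proves that the list is complete. The Appendix contains technical estimates.

\subsection{The ensembles}
Let $M=N+\nu$ and $L=N+\kappa$, with integers $N\ge1$ and $\nu,\kappa\ge0$. Let $\Omega$ be an $N\times L$ matrix with $\|\Omega\|<1$. Consider complex matrices $X_1$ of size $L\times M$ and $X_2$ of size $M\times N$, with joint density proportional to
\begin{equation}\label{model}
\exp\left(-\Tr X_1X_1^*-\Tr X_2^*X_2+2\re\Tr\Omega X_1X_2\right).
\end{equation}
Denote by $0\le\rho_1\le\dots\le\rho_N<1$ the eigenvalues of $\Omega\Omega^*$, and by $x_1\le\dots\le x_N$ the squared singular values of $X_1X_2$. The ensemble of \cite{AS2}, with squared singular values $y_j$, is the case
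\begin{equation}\label{scalar}
\kappa=0,\qquad \rho_l=\rho=\Big(\frac{1-\mu}{1+\mu}\Big)^2,\qquad x_j=\Big(\frac{1+\mu}{2\mu}\Big)^2y_j .
\end{equation}

\subsection{Exact formula for the correlation kernel}
In terms of Bessel functions, put
\[
\phi(z)=z^{-\kappa/2}I_\kappa(2\sqrt z),\qquad \psi(z)=2z^{\kappa/2}K_\kappa(2\sqrt z),\qquad \chi(z)=z^\kappa\phi(-z).
\]
The functions $\phi$ and $\chi$ are entire, and $\psi$ is holomorphic off $(-\infty,0]$. The following is \cite[Theorem 1.2]{Liu}, after the substitution $(u,v)\mapsto(1-u,1-v)$ and a conjugation of the kernel.

\begin{prop}[Liu]
The points $x_j$ form a determinantal process with kernel
\begin{equation}\label{K}
K_N(x,y)=\oint\frac{du}{2\pi i}\oint\frac{dv}{2\pi i}\,\frac{\psi(ux)\phi(vy)}{v-u}\frac{R(u)}{R(v)},\qquad
R(u)=\frac{\prod_{l=1}^N(\rho_l-u)}{(1-u)^M}.
\end{equation}
The contours are disjoint and positively oriented. The $u$-contour surrounds $1$ and avoids $(-\infty,0]$. The $v$-contour surrounds all $\rho_l$.
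\end{prop}

Either contour may lie inside the other, since the residue at $u=v$ is holomorphic off the cut and integrates to zero.

\subsection{The limiting kernels}
For $p=1,2,3$ let $\Delta_p$ be the set of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ with $\gamma:=1-\sum\alpha_l^p\ge0$. It is compact under coordinatewise convergence. For $\alpha\in\Delta_p$ define the entire function
\begin{equation}\label{E}
E_p(\zeta)=e^{-\gamma\zeta^p/p}\prod_{l\ge1}(1-\alpha_l\zeta)\exp\Big(\sum_{k=1}^{p-1}\frac{(\alpha_l\zeta)^k}{k}\Big).
\end{equation}

For $\alpha\in\Delta_1$ put $H(\xi)=\xi^{-\nu}E_1(1/\xi)$, and define
\begin{align*}
\mathbb B_{\nu,\alpha}(x,y)&=\oint\frac{d\xi}{2\pi i}\oint\frac{d\eta}{2\pi i}\,\frac{e^{x\xi-y\eta}}{\xi-\eta}\frac{H(\xi)}{H(\eta)},\\
\mathbb S_{\nu,\tau,\alpha}(x,y)&=\tau\oint\frac{d\xi}{2\pi i}\oint\frac{d\eta}{2\pi i}\,\frac{\psi((1-\tau\xi)x)\,\phi((1-\tau\eta)y)}{\xi-\eta}\frac{H(\xi)}{H(\eta)}.
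\end{align*}
Here $\xi$ runs over a small circle about $0$ and $|\eta|=2$. We require $\tau>0$ and $\tau\alpha_1\le1$. We also need the Meijer G-kernel and the Bessel kernel of order $\kappa$,
\begin{align*}
\mathbb G_\nu(x,y)&=\int_0^1G^{1,0}_{0,3}(tx\,|\,0,-\nu,-\kappa)\,G^{2,0}_{0,3}(ty\,|\,\nu,\kappa,0)\,dt,\\
\mathbb J(x,y)&=\int_0^1\chi(tx)\phi(-ty)\,dt .
\end{align*}

Let $\Gamma_\vartheta$ be the union of the rays $e^{\pm i\vartheta}[0,\infty)$, oriented upwards. For $\sigma\in\R$ and $\alpha\in\Delta_2$ with $1+\sigma\alpha_1\ge0$, define
\begin{align*}
\mathbb T_{\sigma,\alpha}(x,y)={}&\int_{\min(\sigma,0)}^0\chi(-ux)\phi(uy)\,du\\
&+\int_{-\infty}^0du\int_{\sigma+\Gamma_{\pi/3}}\frac{dv}{2\pi i}\,\frac{\chi(-ux)\phi(vy)}{v-u}\frac{E_2(u-\sigma)}{E_2(v-\sigma)}.
\end{align*}
These five kernels live on $(0,\infty)$. The last one lives on $\R$. For $\alpha\in\Delta_3$, define
\[
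\mathbb A_\alpha(x,y)=\int_{-1-i\infty}^{-1+i\infty}\frac{d\xi}{2\pi i}\int_{\Gamma_{\pi/5}}\frac{d\eta}{2\pi i}\,\frac{e^{-x\xi+y\eta}}{\eta-\xi}\frac{E_3(\xi)}{E_3(\eta)}.
\]
The integrals converge by Proposition \ref{A1}.

\subsection{The scaling limits of $K_N(x,y)$}
We attach three sets of parameters to $(N,M,\Omega)$. Finite sequences are extended by zeros. The first set is
\[
\tau=\sum_{l=1}^N(1-\rho_l),\qquad \alpha^{(1)}_l=\frac{1-\rho_l}{\tau}.
\]
For $\nu\ge1$ put $b_l=\rho_l/(1-\rho_l)$. Define $w_*\in(-1,b_1)$ and $\ell>0$ by
\begin{equation}\label{wstar}
\frac{\nu}{1+w_*}=\sum_{l=1}^N\frac1{b_l-w_*},\qquad
\frac1{\ell^2}=\frac{\nu}{(1+w_*)^2}+\sum_{l=1}^N\frac1{(b_l-w_*)^2}.
\end{equation}
The second set is
\[
u_*=\frac{w_*}{1+w_*},\qquad \sigma=\frac{w_*}{\ell},\qquad \alpha_l^{(2)}=\frac{\ell}{b_l-w_*}.
\]
The sign of $\sigma$ is that of $M-\sum_l\rho_l^{-1}$. If $\sigma>0$, put $r_l=\sqrt{\rho_l}$ and
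\begin{equation}\label{h}
h(z)=\frac12\frac{d}{dz}\log R(z^2)=\frac{Mz}{1-z^2}-\sum_{l=1}^N\frac{z}{\rho_l-z^2}.
\end{equation}
Then $h'(0)>0$, so $h$ attains its maximum over $(0,r_1)$ at some point $q$. By Proposition \ref{P51}, $q$ is unique and $h''(q)<0$. The third set is
\[
s=h(q),\qquad \delta=(-h''(q))^{-1/3},\qquad \alpha_l^{(3)}=\frac{\delta}{r_l-q}.
\]

For rescaled points $t_1\le t_2\le\cdots$, the notation $t_j\Rightarrow\mathbb K$ means two things. All correlation functions converge locally uniformly to those of the determinantal process with kernel $\mathbb K$. Also, for each $k$, the vector $(t_1,\dots,t_k)$ converges in law to the $k$ smallest points of that process. Missing points are set equal to $+\infty$.

\begin{thm}\label{T1}
Fix $\kappa\ge0$, and consider any sequence of triples $(N,M,\Omega)$. Suppose first that $\nu$ is constant.
\begin{enumerate}
\item[\textbf{(a)}] If $\tau\to0$ and $\alpha^{(1)}\to\alpha$, then $\tau\sqrt{x_j}\Rightarrow\mathbb B_{\nu,\alpha}$.
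\item[\textbf{(b)}] If $\tau\to\tau_0\in(0,\infty)$ and $\alpha^{(1)}\to\alpha$, then $x_j\Rightarrow\mathbb S_{\nu,\tau_0,\alpha}$.
\item[\textbf{(c)}] If $\tau\to\infty$, then $\tau x_j\Rightarrow\mathbb G_\nu$.
\end{enumerate}
Suppose next that $\nu\to\infty$, at any rate.
\begin{enumerate}
\item[\textbf{(d)}] If $\sigma\to-\infty$, then $|u_*|x_j\Rightarrow\mathbb J$.
\item[\textbf{(e)}] If $\sigma\to\sigma_0\in\R$ and $\alpha^{(2)}\to\alpha$, then $\ell x_j\Rightarrow\mathbb T_{\sigma_0,\alpha}$.
\item[\textbf{(f)}] If $\sigma\to+\infty$ and $\alpha^{(3)}\to\alpha$, then $\alpha\in\Delta_3$, $s\delta\to\infty$, and $2\delta(\sqrt{x_j}-s)\Rightarrow\mathbb A_\alpha$.
\end{enumerate}
Every sequence has a subsequence to which one of (a)--(f) applies.
\end{thm}

\subsection{Completeness of the list}
A list of limits would not be a classification if the points could escape to infinity on the chosen scale. The next theorem excludes this.

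\begin{thm}\label{T2}
Fix $\kappa\ge0$.
\begin{enumerate}
\item[(i)] Each of the six kernels, with any admissible parameters, occurs in Theorem \ref{T1} along a sequence with $N\to\infty$.
\item[(ii)] Each of the corresponding processes is almost surely non-empty.
\item[(iii)] Suppose that $(\sqrt{x_1}-A)/B$ has a non-degenerate limit law, for some sequence $(N,M,\Omega)$ and some deterministic sequences $A$ and $B>0$. Up to an affine map, this is the law of the first point of $\mathbb B$ or $\mathbb A$, or of the square root of the first point of $\mathbb S$, $\mathbb G$, $\mathbb J$ or $\mathbb T$.
\item[(iv)] There is a deterministic sequence $B$ with $x_1/B\to1$ in probability if and only if $\nu\to\infty$ and $\sigma\to+\infty$.
\end{enumerate}
\end{thm}

\section{Comparing with scalar coupling and with known kernels}\label{S2}

At $\alpha=0$ the kernels are known. The kernel $\mathbb B_{\nu,0}$ is a form of the Bessel kernel of order $\nu$, and $\mathbb A_0(-x,-y)$ is the Airy kernel. In $\mathbb T_{\sigma,0}$ we may move the $v$-contour to the right of $0$. This cancels the single integral and gives the hard edge Pearcey kernel of Desrosiers and Forrester \cite{DF2}, see also \cite{KMW,DV}.

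When $\alpha$ has finitely many non-zero entries and $\gamma>0$, we recover, up to changes of variables, the finite rank deformations in \cite{DF1} for $\mathbb B$, in \cite{Liu} for $\mathbb S$, in \cite{DF2,Kuan} for $\mathbb T$, and in \cite{BBP} for $\mathbb A$. Liu's fourth limit is $\mathbb S$ with finitely many entries and $\gamma=0$. Kernels with infinite canonical products were used by Katori and Tanemura for non-colliding diffusions \cite{KT}. Our contribution is the classification for the ensemble \eqref{model}, and we do not claim this form of kernel as new.

For the ensemble of \cite{AS2} we obtain the whole phase diagram.

\begin{cor}\label{C}
Assume \eqref{scalar} and $N\to\infty$, with arbitrary $M\ge N$ and $\mu\in(0,1]$. Then
\[
\tau=\frac{4\mu N}{(1+\mu)^2},\qquad \sigma=(M\rho-N)\sqrt{\frac{M}{N\nu}},
\]
and the limits are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
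\begin{tabular}{llll}
\multicolumn{2}{l}{Regime}&Points&Limit\\ \hline
$\nu$ fixed&$\mu N\to0$&$2N\sqrt{y_j}$&Bessel, order $\nu$\\
&$\mu N\to g>0$&$x_j$&$\mathbb S_{\nu,4g,0}$\\
&$\mu N\to\infty$&$Ny_j/\mu$&Meijer G\\ \hline
$\nu\to\infty$&$\sigma\to-\infty$&$(N-M\rho)x_j/\nu$&Bessel, order $0$\\
&$\sigma\to\sigma_0$&$\sqrt{N/(M\nu)}\,x_j$&hard edge Pearcey\\
&$\sigma\to+\infty$&$2\delta(\sqrt{x_j}-s)$&reflected Airy
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Equation \eqref{wstar} gives $u_*=(M\rho-N)/\nu$ and $\ell/(1+w_*)=\sqrt{N/(M\nu)}$. The quotient of these is $\sigma$, and $w_*\to0$ in the fifth line. Moreover, $\tau\sqrt{x_j}=2N\sqrt{y_j}/(1+\mu)$ and $\tau x_j=Ny_j/\mu$. Finally, any limit point of $\alpha^{(p)}$ is a constant sequence in $\Delta_p$, hence zero.
\end{proof}

\begin{rem}
The first three lines contain the three limits of \cite{AS2}. In the last three, $\sigma$ vanishes at
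\[
\mu_c=\frac{\sqrt M-\sqrt N}{\sqrt M+\sqrt N}.
\]
For $1\ll\nu\ll N$ we have $\mu_c\sim\nu/(4N)$, and the transition window has width of order $\sqrt\nu/N$. For $M$ proportional to $N$, the condition $\rho=N/M$ is also the one under which the boundary of the support of the complex eigenvalues meets the origin \cite{ABK}.
\end{rem}

\section{Proof of Theorem \ref{T1} (a), (b) and (c)}\label{S3}

Below, $c$ and $C$ denote positive constants that are uniform along the sequence, apart from finitely many terms. They may depend on the compact range of the rescaled arguments. By Proposition \ref{A2}, it suffices in each regime to prove locally uniform convergence of a conjugate of the rescaled kernel, together with an integrable bound on its diagonal at the left end.

In \eqref{K} take the $v$-contour outside the $u$-contour, and put $u=1-\tau\xi$, $v=1-\tau\eta$. Then $R(u)=\tau^{-\nu}H(\xi)$, where $H$ is formed with $\alpha^{(1)}$. Hence
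\begin{equation}\label{KS}
K_N=\mathbb S_{\nu,\tau,\alpha^{(1)}}.
\end{equation}
The function $E_1$ depends continuously on $\alpha$ (see the Appendix), and the contours are compact. This gives the convergence in (b). By \eqref{bound} the diagonal is $O(x^{-1/2})$ near $0$, so (b) is proved.

For (a) put $\sqrt x=X/\tau$ and $\sqrt y=Y/\tau$. The rescaled kernel is $2\tau^{-1}(xy)^{1/4}K_N(x,y)$. Since $2\sqrt{(1-\tau\xi)x}=2\sqrt x-X\xi+O(\tau X)$, formula \eqref{asym} gives
\[
2(xy)^{1/4}\Big(\frac yx\Big)^{\kappa/2}e^{2\sqrt x-2\sqrt y}\,\psi((1-\tau\xi)x)\,\phi((1-\tau\eta)y)\longrightarrow e^{X\xi-Y\eta},
\]
uniformly on the contours and locally uniformly in $X,Y>0$. By \eqref{bound} the left side is bounded for $0<X=Y\le C$. This proves (a).

For (c) note that $\alpha_1^{(1)}\le1/\tau$, so $\alpha^{(1)}\to0$. By \eqref{KS},
\[
\frac1\tau K_N\Big(\frac X\tau,\frac Y\tau\Big)=\oint\frac{d\xi}{2\pi i}\oint\frac{d\eta}{2\pi i}\,\frac{\psi((\tau^{-1}-\xi)X)\,\phi((\tau^{-1}-\eta)Y)}{\xi-\eta}\frac{H(\xi)}{H(\eta)}.
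\]
Enlarge the $\xi$-contour to the circle $|\xi-\tau^{-1}|=1$ together with both banks of the cut $[\tau^{-1},1+\tau^{-1}]$. On the cut $\xi\ge\alpha_1^{(1)}$, so $0\le H(\xi)\le\xi^{-\nu}e^{-1/\xi}\le C$. In the variable $\xi'=\xi-\tau^{-1}$ the contour is fixed. The integrand converges pointwise and is bounded by $C|X\xi'|^{-1/4}$.

Thus the kernel converges locally uniformly, its diagonal is $O(X^{-1/4})$, and the limit depends only on $\nu$ and $\kappa$. We may therefore identify the limit by taking $\Omega=0$, for which $\tau=N$. In that case the limiting process has kernel $\mathbb G_\nu$ by \cite[Theorem 5.3]{KZ}. \qed

\section{Proof of Theorem \ref{T1} (d) and (e)}\label{S4}

Under the substitution $u=w/(1+w)$, the function $R(u)$ becomes a constant multiple of
\[
P(w)=(1+w)^\nu\prod_{l=1}^N(b_l-w).
\]
Put $d=1+w_*$ and $\eps=\ell/d\le\nu^{-1/2}$. Let $a$ run through the numbers $\alpha_l^{(2)}$ and $\nu$ copies of $-\eps$. Then \eqref{wstar} says that $\sum a=0$ and $\sum a^2=1$. Therefore
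\begin{equation}\label{Pt}
\widetilde P(\zeta):=\frac{P(w_*+\ell\zeta)}{P(w_*)}=\prod_a(1-a\zeta)e^{a\zeta}.
\end{equation}
This function satisfies \eqref{logder} with $p=2$, for the probability measure on $[-\eps,1]$ that puts mass $a^2$ at each $a$.

Let $\Gamma$ consist of the segment $\{te^{i\pi/3}:0\le t\le1/(2\eps)\}$, the vertical half-line above its endpoint, and the mirror images of both in $\R$. We orient $\Gamma$ upwards.

\begin{prop}
For $\nu>\kappa$,
\begin{equation}\label{split}
K_N(x,y)=\int_{\min(u_*,0)}^0\chi(-ux)\phi(uy)\,du+\frac{\ell}{d^2}\,\mathcal I(x,y),
\end{equation}
where
\[
\mathcal I(x,y)=\int_{-1/\eps}^{-\sigma}d\xi\int_\Gamma\frac{d\eta}{2\pi i}\,\frac{\chi(-u(\xi)x)\,\phi(u(\eta)y)}{(1+\eps\xi)(1+\eps\eta)(\eta-\xi)}\frac{\widetilde P(\xi)}{\widetilde P(\eta)}
\]
and $u(\zeta)=u_*+\ell d^{-2}\zeta/(1+\eps\zeta)$.
\end{prop}

\begin{proof}
For $u$ outside the $v$-contour put
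\[
F(u)=R(u)\oint\frac{dv}{2\pi i}\frac{\phi(vy)}{(v-u)R(v)}.
\]
This is a rational function. Its only pole is at $1$, and it is $O(|u|^{-\nu-1})$ at infinity. By \eqref{bound} we can wrap the $u$-contour around $(-\infty,0]$. Since $\psi(-t+i0)-\psi(-t-i0)=-2\pi i\chi(t)$, we get
\[
K_N(x,y)=-\int_{-\infty}^0\chi(-ux)F(u)\,du.
\]
Substitute $u=u(\xi)$ and $v=u(\eta)$, so that
\[
\frac{du\,dv}{v-u}=\frac{\ell}{d^2}\frac{d\xi\,d\eta}{(1+\eps\xi)(1+\eps\eta)(\eta-\xi)}.
\]
The minus sign turns the $\eta$-contour into a clockwise loop around the positive zeros of $\widetilde P$. Open this loop into $\Gamma$. For $\xi>0$ we cross the pole $\eta=\xi$, and this produces the single integral.
\end{proof}

Put $\lambda=|u_*|$ in case (d) and $\lambda=\ell$ in case (e). In case (d) we have $d+|w_*|=1$, and so
\begin{equation}\label{small}
\frac{\ell}{d^2\lambda}=\frac{\ell}{d|w_*|}=\eps+\frac1{|\sigma|}\longrightarrow0.
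\end{equation}
In case (e) we have $u_*=\sigma\eps\to0$, hence $d\to1$ and $u(\zeta)/\lambda\to\sigma_0+\zeta$. In both cases $|u_*|+\ell/d^2\le C\lambda$.

Let $0<x,y\le C/\lambda$. We have $|\chi(t)|\le t^\kappa$ for $t\ge0$, and $|\phi(z)|\le e^{2\sqrt{|z|}}$. Since $\re\eta\ge0$ on $\Gamma$, it follows that
\[
|\chi(-u(\xi)x)|\le C\Big(\frac{1+|\xi|}{1+\eps\xi}\Big)^\kappa,\qquad
|\phi(u(\eta)y)|\le Ce^{C\sqrt{\min(|\eta|,1/\eps)}}.
\]
On the range of $\xi$, each factor in \eqref{Pt} lies in $(0,1]$. Hence $\widetilde P(\xi)\le1$ and $\widetilde P(\xi)\le(e(1+\eps\xi))^\nu$. For $\nu\ge2\kappa+2$ this gives
\[
(1+\eps\xi)^{-\kappa-1}\widetilde P(\xi)\le e^{\kappa+1}\widetilde P(\xi)^{1/2}.
\]
By Proposition \ref{A1} (i), the integrand of $\mathcal I$ on the two segments of $\Gamma$ is thus bounded by the integrable function
\[
Ce^{-|\xi|/4-|\eta|/9}\big/(|\xi|+|\eta|).
\]
Along the vertical half-lines every linear factor of $P$ increases in modulus. There we have $|\widetilde P(\eta)|\ge ce^{1/(16\eps)}|1+\eps\eta|$, and the contribution to $\mathcal I$ is $O(e^{-c/\eps})$.

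So $\mathcal I$ is uniformly bounded. In case (d), equations \eqref{split} and \eqref{small} give
\[
\lambda^{-1}K_N(X/\lambda,Y/\lambda)=\mathbb J(X,Y)+O\big(\nu^{-1/2}+|\sigma|^{-1}\big)
\]
for $0<X,Y\le C$. In case (e), the measure attached to \eqref{Pt} converges weakly to the measure $\omega_\alpha$ of the Appendix, so $\widetilde P\to E_2$ on the contours. Dominated convergence gives the limit $\mathbb T_{\sigma_0,\alpha}(X,Y)$, uniformly for $0<X,Y\le C$. In both cases the diagonal is bounded near $0$. \qed

\section{Proof of Theorem \ref{T1} (f)}\label{S5}

The phase function is $S(z)=\log R(z^2)-2sz$, with $S'=2(h-s)$. We first write $S'$ as a sum in which no cancellation occurs.

\begin{prop}\label{P51}
Let $q\in(0,r_1)$ be a zero of $h'$, and let $s=h(q)$. Put $\beta=(1+q^2)/(2q)$ and
\[
s_l=\frac{2q^3(1-\rho_l)}{(1+q^2)(\rho_l-q^2)^2},\qquad Q_\rho(z)=z(z+\beta)+\frac{\rho}{q^2}(1+\beta z).
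\]
Then $s=\sum s_l$, and
\begin{equation}\label{dec}
h(z)-s=-\frac{(z-q)^2}{1-z^2}\sum_{l=1}^N\frac{s_l\,Q_{\rho_l}(z)}{\rho_l-z^2}.
\end{equation}
In particular $s>0$ and $h''(q)<0$, so $h'$ has no other zero in $(0,r_1)$.
\end{prop}

\begin{proof}
Choose $M_l$ such that $M_lz/(1-z^2)-z/(\rho_l-z^2)$ has a critical point at $q$, namely
\[
M_l=\frac{(1-q^2)^2(\rho_l+q^2)}{(1+q^2)(\rho_l-q^2)^2}.
\]
The critical value is $s_l$. Let $h_l$ be this function minus $s_l$. From $h'(q)=0$ we get $\sum M_l=M$, and then $\sum s_l=s$ and $\sum h_l=h-s$.

The polynomial $-(1-z^2)(\rho_l-z^2)h_l(z)/s_l$ has the form $(z-q)^2(z^2+Az+B)$. Its even part is $(1-z^2)(\rho_l-z^2)$. Comparing coefficients gives $B=\rho_l/q^2$ and $A=\beta(1+B)$, which is \eqref{dec}.
\end{proof}

By \eqref{dec}, the positive numbers
\[
m_l=\frac{2\delta^3s_lQ_{\rho_l}(q)}{(1-q^2)(\rho_l-q^2)}
\]
sum to $1$. For $z=q+\delta\zeta$ we have
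\begin{equation}\label{Sloc}
\delta S'(z)=-\zeta^2\sum_l\frac{m_lf_l(z)}{1-\alpha_l^{(3)}\zeta},\qquad
f_l(z)=\frac{1-q^2}{1-z^2}\,\frac{Q_{\rho_l}(z)}{Q_{\rho_l}(q)}\,\frac{r_l+q}{r_l+z}.
\end{equation}
Put $D=q(1-q^2)$. Directly from the definitions,
\begin{equation}\label{mal}
\frac{\rho_l}{q^2}\le Q_{\rho_l}(q)\le\frac{4\rho_l}{q^2},\qquad
\frac{m_l}{(\alpha^{(3)}_l)^3}=\frac{1-\rho_l}{1-q^2}\cdot\frac{Q_{\rho_l}(q)}{2(1+q^2)}\cdot\Big(\frac{2q}{r_l+q}\Big)^3.
\end{equation}
If $r_l-q\le D/4$, the last product is bounded below by an absolute positive constant and equals $1+O((r_l-q)/D)$.

\begin{prop}\label{P52}
If $\sigma\to+\infty$, then $\delta/D\to0$, $\alpha_1^{(3)}\le C$ and $s\delta\to\infty$.
\end{prop}

\begin{proof}
In the variable $w=z^2/(1-z^2)$ we have $h=\sqrt{w(1+w)}\,g(w)$, where
\[
g(w)=(1+w)\frac{P'(w)}{P(w)}=\nu-\sum_l\frac{1+w}{b_l-w}.
\]
The function $g$ is concave and decreasing on $(-1,b_1)$, and $g(w_*)=0$. Let $w_q<w_*$ correspond to $q$. From $h'(q)=0$ we get $-g'(w_q)\ge g(w_q)/(2w_q)$. Concavity gives $0\le g(w_q)+g'(w_q)(w_*-w_q)$. Together these imply $w_*/3\le w_q<w_*$.

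Now $D=w_q^{1/2}(1+w_q)^{-3/2}$, and $s$ is at least the value of $h$ at $w=w_*/2$. Using \eqref{logder} for $\widetilde P$ at $\zeta=-\sigma/2$, we find
\[
sD\ge c\,\frac{w_*}{2}\,\frac{P'(w_*/2)}{P(w_*/2)}\ge c\,\frac{(\sigma/2)^2}{1+\sigma/2}\longrightarrow\infty .
\]
Next, $(1-q^2)^{-1}\le\rho_l/(\rho_l-q^2)\le1+q/(r_1-q)$. With $\sum m_l=1$ and \eqref{mal} this yields
\[
\frac{2s}{D^2}\le\frac1{\delta^3}\le\frac{8s}{D\delta}\Big(\frac\delta q+\alpha_1^{(3)}\Big).
\]
The left inequality gives $(D/\delta)^3\ge2sD\to\infty$. If $r_1-q>D/4$, then $\alpha_1^{(3)}\le4\delta/D$. Otherwise $(\alpha_1^{(3)})^3\le Cm_1\le C$. The right inequality now gives $s\delta\ge cD/\delta\to\infty$.
\end{proof}

Since $\alpha^{(1)}\in\Delta_1$ and $\alpha^{(2)}\in\Delta_2$, the bound on $\alpha^{(3)}_1$ proves the last sentence of Theorem \ref{T1}.

Assume from now on that $\sigma\to+\infty$ and $\alpha^{(3)}\to\alpha$. If $\alpha_l>0$, then $(r_l-q)/D\to0$, so $m_l\to\alpha_l^3$ by \eqref{mal}. Thus $\alpha\in\Delta_3$, and the measure with masses $m_l$ at the points $\alpha_l^{(3)}$ converges weakly to $\omega_\alpha$. For bounded $\zeta$ we have $f_l\to1$ uniformly in $l$. Comparing \eqref{Sloc} with \eqref{logder}, we obtain
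\begin{equation}\label{loc}
e^{S(q+\delta\zeta)-S(q)}\to E_3(\zeta)\quad\text{locally uniformly on }\C\setminus[1,\infty).
\end{equation}

We now construct the global contours. Let $\vartheta=\pi/5$, write $q=\tanh\theta$, and put
\[
z(t)=\tanh(\theta+te^{i\vartheta}),\qquad 0\le t\le t_0=\frac{\pi}{2\sin\vartheta}.
\]
This arc runs through the open first quadrant from $q$ to a point of $(1,\infty)$. With its mirror image it forms a loop $\Sigma$ around $(q,1]$.

\begin{prop}\label{P53}
Put $\tilde t=(1-q^2)t/\delta$ and $\eta=(z(t)-q)/\delta$. For $0<t\le t_0$ we have $0\le\arg\eta\le\vartheta$, $c\tilde t\le|\eta|\le C\tilde t$, $|d\eta/d\tilde t|\le C$, and
\[
|e^{S(q)-S(z(t))}|\le Ce^{-c\tilde t^{\,2}}.
\]
For fixed $\tilde t$ we have $\eta\to\tilde te^{i\vartheta}$ and $d\eta/d\tilde t\to e^{i\vartheta}$.
\end{prop}

\begin{proof}
Write $te^{i\vartheta}=A+iB$ and $T=\tanh(A+iB)$. Then
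\[
\tan\arg T=\frac{\sin2B}{\sinh2A}\le\frac BA,\qquad \tan\arg\sinh(A+iB)=\frac{\tan B}{\tanh A}\ge\frac BA.
\]
So $0\le\arg T\le\vartheta\le\arg\sinh(A+iB)$. The addition formula $z=(q+T)/(1+qT)$ gives
\begin{equation}\label{add}
\begin{gathered}
z-q=\frac{(1-q^2)T}{1+qT},\qquad 1+qz=\frac{1+q^2+2qT}{1+qT},\\
e^{-i\vartheta}\frac{dz}{dt}=1-z^2=\frac{(1-q^2)(1-T^2)}{(1+qT)^2}.
\end{gathered}
\end{equation}
On $(0,t_0]$ the quantities $|T|/t$, $|1+qT|$ and $|1-T^2|$ lie between absolute positive constants. This proves all assertions except the bound on $S$.

Let $0<t<t_0$. By \eqref{dec},
\[
\frac{d}{dt}S(z(t))=2\sum_ls_lW_{\rho_l},\qquad W_\rho=\frac{e^{i\vartheta}(z-q)^2Q_\rho(z)}{z^2-\rho}.
\]
We claim that $|\arg W_\rho|\le2\pi/5$ for all $\rho\in[q^2,1]$. Use the determination
\[
\arg W_\rho=\vartheta+2\arg(z-q)+\arg Q_\rho(z)-\arg(z^2-\rho),
\]
with all arguments on the right in $(0,\pi)$. It decreases in $\rho$. Indeed, $\arg(z^2-\rho)$ increases, while $\arg Q_\rho(z)$ decreases because $\arg(1+\beta z)\le\arg z\le\arg(z(z+\beta))$. So it suffices to examine the two endpoints.

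At $\rho=q^2$ we have $Q_\rho(z)=(z+q)(z+1/q)$, and \eqref{add} gives
\[
\arg W_{q^2}=\vartheta+\arg T+\arg(1+q^2+2qT)-2\arg(1+qT)\le2\vartheta.
\]
Here we used $\arg(1+q^2+2qT)\le\arg(1+2qT)\le2\arg(1+qT)$. This holds because $x\mapsto\arg(1+xT)$ is increasing and concave on $[0,\infty)$.

At $\rho=1$ we use $(z-q)^2/(1-z^2)=(1-q^2)\sinh^2(A+iB)$. Following the arguments continuously from $t=0$, we get
\[
\arg W_1=\vartheta+2\arg\sinh(A+iB)+\arg Q_1(z)-\pi\ge3\vartheta-\pi.
\]
Since $2\vartheta=\pi-3\vartheta=2\pi/5$, the claim follows.

On the arc we have $|z|\ge q$ and $0\le\arg z\le\vartheta$. Hence $|r_l+z|\le(r_l+q)|z|/q$, and by \eqref{mal}
\[
|Q_{\rho_l}(z)|\ge\re Q_{\rho_l}(z)\ge\rho_lq^{-2}\beta\re z\ge c\,Q_{\rho_l}(q)|z|/q.
\]
Together with \eqref{add} this gives $|f_l(z)|\ge c$. The claim and \eqref{Sloc} now imply
\[
\frac{d}{d\tilde t}\re S\ge c|\eta|^2\sum_l\frac{m_l}{|1-\alpha_l^{(3)}\eta|}\ge\frac{c\,\tilde t^{\,2}}{1+\tilde t}.
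\]
Integration finishes the proof.
\end{proof}

\begin{prop}\label{P54}
On the line $\re\xi=-1$ we have $|e^{S(q+\delta\xi)-S(q)}|\le C|\xi|^{-\kappa-3}$.
\end{prop}

\begin{proof}
Let $z_1=q-\delta$ and $z=z_1+it$ with $t\ge0$. Put $U_r(t)=\frac12(|r-z|^{-2}+|r+z|^{-2})$. Partial fractions in \eqref{h} give
\[
\im h(z)=t\Big(MU_1(t)-\sum_lU_{r_l}(t)\Big),\qquad h'(z_1)=MU_1(0)-\sum_lU_{r_l}(0).
\]
The ratio $U_r(t)/U_r(0)$ is the average of the two numbers $(r\mp z_1)^2/((r\mp z_1)^2+t^2)$, with weights proportional to $(r\mp z_1)^{-2}$. As $r>z_1$ increases, both numbers increase, and so does the weight of the larger one. Hence the ratio increases with $r$.

By \eqref{loc} and \eqref{logder},
\[
2\delta^2h'(z_1)\to(\log E_3)''(-1)=\int\frac{2+a}{(1+a)^2}\,\omega_\alpha(da)\ge\frac34 .
\]
Therefore, eventually,
\[
\im h(z)\ge t\,h'(z_1)\frac{U_1(t)}{U_1(0)}\ge\frac{t}{4\delta^2}\,\frac{(1-z_1)^2}{(1-z_1)^2+t^2}.
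\]
For any fixed $A$ we eventually have $1-z_1\ge A\delta$. Since $\frac d{dt}\re S=-2\im h$, we get
\[
|e^{S(z)-S(z_1)}|\le\big(1+t^2/(A\delta)^2\big)^{-A^2/4}.
\]
Take $A^2=2\kappa+6$, and use \eqref{loc} at $\zeta=-1$.
\end{proof}

We can now finish the proof of (f). In \eqref{K} put $u=z^2$ and $v=z'^2$, with $z'\in\Sigma$ and with the $z$-contour outside $\Sigma$. For $\nu>\kappa$, the bound \eqref{bound} allows us to open the $z$-contour into the line $\re z=q-\delta$. Reverse both orientations, and set
\[
z=q+\delta\xi,\quad z'=q+\delta\eta,\quad \sqrt x=s+\frac{X}{2\delta},\quad\sqrt y=s+\frac{Y}{2\delta}.
\]
The rescaled and conjugated kernel is
\begin{multline*}
\frac{(xy)^{1/4}}{\delta}\Big(\frac yx\Big)^{\kappa/2}e^{2q(\sqrt x-\sqrt y)}K_N(x,y)\\
=\int\frac{d\xi}{2\pi i}\int\frac{d\eta}{2\pi i}\,\frac{e^{-X\xi+Y\eta}}{\eta-\xi}\,e^{S(z)-S(z')}\,\Theta,
\end{multline*}
where
\[
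\Theta=\frac{4zz'}{z+z'}(xy)^{1/4}\Big(\frac yx\Big)^{\kappa/2}e^{2z\sqrt x-2z'\sqrt y}\,\psi(z^2x)\,\phi(z'^2y).
\]
We have $qs\ge\delta s\to\infty$ and $\delta/q\to0$. So \eqref{asym} gives $\Theta\to1$ for bounded $X,Y,\xi,\eta$.

On the contours, $|z'|\ge q$, $|z+z'|\ge\re z'\ge c|z'|$ and $|z|\le2q|\xi|$. Hence \eqref{bound} gives $|\Theta|\le C|\xi|^{\kappa+1/2}$ for all $x,y>0$ with $1/2\le x/y\le2$. Also $\re(\eta-\xi)\ge1$.

By \eqref{loc}, Propositions \ref{P53} and \ref{P54}, and dominated convergence, the kernel tends to $\mathbb A_\alpha(X,Y)$ locally uniformly. The same estimates bound its diagonal by $Ce^X$ on the whole range $-2\delta s<X\le0$. Theorem \ref{T1} follows. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Call $\alpha\in\Delta_p$ \emph{finite} if $\gamma=0$ and its non-zero entries are distinct and finite in number, say $n$. For $\mathbb T_{\sigma,\alpha}$ we also require $1+\sigma\alpha_1>0$. Finite parameters are dense among the admissible ones: truncate, decrease the entries slightly, and fill up with many small entries. For finite $\alpha$ put $A_k=\sum\alpha_l^k$.

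\subsection*{Part (i)}
The choice $\Omega=0$ gives $\mathbb G_\nu$ and $\mathbb J$. For the other kernels, a diagonal argument reduces us to finite $\alpha$. We take $N=n$ at first. Afterwards $N$ can be made as large as we like, at fixed $\nu$, by appending values $\rho_l$ sufficiently close to $1$. This changes $\tau$, $\sigma$ and $\alpha^{(p)}$ arbitrarily little.

For $\mathbb B$ and $\mathbb S$ take $\rho_l=1-\tau\alpha_l$.

For $\mathbb T_{\sigma_0,\alpha}$ let $\nu\to\infty$, and take $b_l=t(\sigma_0+1/\alpha_l)$ with $t=A_1/(\nu-A_1\sigma_0)$. Then \eqref{wstar} gives $w_*=t\sigma_0$ and $\ell/t\to1$, as required.

For $\mathbb A_\alpha$ let $M\to\infty$, and take $r_l=\frac12+t/\alpha_l$, where $t\downarrow0$ is chosen so that $h'(\frac12)=0$. By Proposition \ref{P51} we have $q=\frac12$ and $h(q)>0$. Hence $w_*>\frac13$ and $\ell\le b_1-w_*=O(t)$, so $\sigma\to+\infty$. The sequence $\alpha^{(3)}$ is proportional to $\alpha$, and $\sum(\alpha_l^{(3)})^3\to1$ by \eqref{mal}. Thus $\alpha^{(3)}\to\alpha$.

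\subsection*{Part (ii) for $\mathbb B$, $\mathbb S$, $\mathbb G$ and $\mathbb J$}
The Bessel process has a Hermitian kernel of infinite trace, so it has infinitely many points almost surely \cite{So}. For the other three kernels it suffices, by (i), to show that $\sqrt{x_1}/(\tau^{-1}+\tau^{-1/2})$ is tight for fixed $\nu$.

Completing the square in \eqref{model} gives $X_2=Z(1-\Omega\Omega^*)^{-1/2}$ and $X_1=\Omega^*X_2^*+G$, with independent standard Gaussian matrices $Z$ and $G$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W=X_2^*X_2$, with orthonormal eigenvectors $e_j$. Then
\[
X_1X_2e_j=\lambda_j\Omega^*e_j+\sqrt{\lambda_j}\,g_j,
\]
where, given $X_2$, the $g_j$ are independent standard Gaussian vectors in $\C^L$. The smallest singular value is at most the distance from the first of these vectors to the span of the others. Hence $\sqrt{x_1}\le\lambda_1+\sqrt{\lambda_1}\,|g|$, with $g$ standard Gaussian in $\C^{\kappa+1}$.

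It remains to show that $\tau\lambda_1$ is tight. Adding a row to $Z$ increases $W$, so we may assume $\nu\ge1$. We may also take $\Omega\Omega^*$ diagonal. With $V=(Z^*Z)^{-1}$,
\[
\tau\lambda_1\le\tau\frac{\Tr W^{-1}}{\Tr W^{-2}}=\frac{\sum_l\alpha_l^{(1)}V_{ll}}{\sum_{k,l}\alpha^{(1)}_k\alpha^{(1)}_l|V_{kl}|^2}.
\]
The numerator has mean $1/\nu$. A principal $j\times j$ block of $V$ is the inverse of a Wishart matrix with $\nu+j$ degrees of freedom. So each $|V_{kl}|^2$ has one of two fixed laws on $(0,\infty)$.

If the denominator is below $t$, the pairs with $|V_{kl}|^2<2t$ carry at least half of the total weight $1$. By Markov's inequality this has probability at most $2\max_{k,l}\Pr(|V_{kl}|^2<2t)$. This tends to $0$ as $t\to0$, uniformly in $N$ and $\Omega$.

\subsection*{Part (ii) for $\mathbb A$ and $\mathbb T$}
Appending a row to $X_1$ and a zero column to $\Omega$ preserves $M$ and all $\rho_l$, and increases $x_1$. For $\mathbb T$ we may therefore assume $\kappa\ge1$. Let $\mathcal F(t)$ be the probability that there is no point in $(-\infty,t]$ for $\mathbb A_\alpha$, or no point in $(0,t^2]$, $t\ge0$, for $\mathbb T_{\sigma,\alpha}$. We show that $\mathcal F$ is log-concave.

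Consider $\mathbb A_\alpha$ with finite $\alpha$, and put $a_l=1/\alpha_l$. Taking residues in $\eta$ gives
\[
\mathbb A_\alpha(x,y)=\sum_{l=1}^ng_l(x)e^{a_ly},\qquad g_l(x)=\int\frac{d\xi}{2\pi i}\,\frac{e^{-x\xi}E_3(\xi)}{(\xi-a_l)E_3'(a_l)}.
\]
Each $g_l$ is $e^{-(x-A_1)^2/(2A_2)}$ times a polynomial of degree $n-1$. By Fourier inversion, the $g_l$ are biorthogonal to the functions $e^{a_kx}$. So the process has $n$ points, with density proportional to
\[
\det[e^{a_lx_j}]\prod_{i<j}(x_j-x_i)\prod_je^{-(x_j-A_1)^2/(2A_2)}.
\]
This is the eigenvalue density of a Gaussian Hermitian matrix $\mathcal H$ with a source \cite{BH}. The set $\{(\mathcal H,t):\mathcal H>t\}$ is convex. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pr}, so $\mathcal F$ is log-concave.

Consider next $\mathbb T_{\sigma,\alpha}$ with finite $\alpha$. Put $a_l=\sigma+1/\alpha_l>0$ and $e(u)=e^{A_1u}\prod(a_l-u)$. Taking residues in $v$ gives
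\[
\mathbb T_{\sigma,\alpha}(x,y)=\sum_{l=1}^ng_l(x)\phi(a_ly),\qquad g_l(x)=\int_{-\infty}^0\frac{\chi(-ux)\,e(u)}{(u-a_l)e'(a_l)}\,du.
\]
Termwise integration shows that
\[
\int_{-\infty}^0\chi(-ux)e^{Au}du=\frac{x^\kappa e^{-x/A}}{A^{\kappa+1}},\qquad \int_0^\infty\phi(ax)\frac{x^\kappa e^{-x/A}}{A^{\kappa+1}}\,dx=e^{Aa}.
\]
Differentiate these identities in $A$. We see that $g_l$ is $x^\kappa e^{-x/A_1}$ times a polynomial of degree $n-1$, and that the $g_l$ are biorthogonal to the functions $\phi(a_kx)$. So the square roots $0<t_1<\dots<t_n$ of the points have density proportional to
\[
\det\Big[\sqrt{t_j}\,I_\kappa(2\sqrt{a_l}\,t_j)e^{-t_j^2/A_1}\Big]\prod_{i<j}(t_j-t_i)(t_j+t_i)\prod_jt_j^{\kappa+1/2}.
\]
Up to a factor depending on $l$, the entry of the determinant is the heat kernel of $\frac12\partial_t^2-(\kappa^2-\frac14)/(2t^2)$, from $A_1\sqrt{a_l}$ to $t_j$ in time $A_1/2$. By the Karlin--McGregor formula \cite{KM}, the determinant is a multiple of the Dirichlet heat kernel of the chamber $\{0<t_1<\dots<t_n\}$ with potential $\sum(\kappa^2-\frac14)/(2t_j^2)$. The heat kernel of a convex domain with a non-negative convex potential is log-concave, by Brascamp and Lieb \cite[Section 6]{BL}. The remaining factors are log-concave as well. Pr\'ekopa's theorem again shows that $\mathcal F$ is log-concave.

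By Proposition \ref{A1}, both kernels depend continuously on $\alpha$, locally uniformly in $x,y$. Uniformly in $\alpha$ we have $\mathbb A_\alpha(x,x)\le Ce^x$ for $x\le0$, and $\mathbb T_{\sigma,\alpha}(x,x)\le C$ for $x\le1$. By Proposition \ref{A2}, $\mathcal F(t)$ is continuous in $\alpha$. Hence $\mathcal F$ is log-concave for every admissible $\alpha$. It is also non-increasing and tends to $1$ at the left end. So either $\mathcal F(+\infty)=0$, which is our assertion, or $\mathcal F\equiv1$.

Suppose that $\mathcal F\equiv1$. Then the first two correlation functions vanish, so the kernel satisfies $\mathbb K(x,y)\mathbb K(y,x)=0$. Since $\mathbb K$ is entire, it vanishes identically. Take $(p,\vartheta)=(3,\pi/5)$ for $\mathbb A$ and $(2,\pi/3)$ for $\mathbb T$, and put
\[
\mathcal C(\xi)=\int_{\Gamma_\vartheta}\frac{d\eta}{2\pi i}\frac{1}{(\eta-\xi)E_p(\eta)}.
\]
The Fourier and Hankel transforms are injective. So $\mathbb K(\cdot,0)=0$ implies that $\mathcal C$ vanishes on a line or half-line to the left of $\Gamma_\vartheta$, and hence everywhere to its left. By the jump relation, $\mathcal C=-1/E_p$ to the right of $\Gamma_\vartheta$. There $\mathcal C$ is holomorphic, so $E_p$ has no zeros and $\alpha=0$. But then $1/E_p(\xi)=e^{\xi^p/p}$, whereas $\mathcal C(\xi)\to0$ as $\xi\to+\infty$. This contradiction proves (ii).

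\subsection*{Parts (iii) and (iv)}
By (ii), the first point of each limiting process is almost surely finite. Its law has no atoms, because the process has a density. Pass to a subsequence covered by Theorem \ref{T1}. Then (iii) follows from Khinchin's theorem on convergence of types.

In case (f) we have $x_1/s^2\to1$ in probability, since $s\delta\to\infty$. In cases (a)--(e), a deterministic multiple of $x_1$ has a non-degenerate limit law on $(0,\infty)$. Applying this to all subsequences gives (iv). \qed

\appendix
\section{Technical estimates}

The standard expansions of Bessel functions \cite[Sections 10.30, 10.40]{NIST} give
\begin{equation}\label{asym}
\psi(\zeta^2)\sim\sqrt\pi\,\zeta^{\kappa-\frac12}e^{-2\zeta},\qquad \phi(\zeta^2)\sim\frac{\zeta^{-\kappa-\frac12}e^{2\zeta}}{2\sqrt\pi},
\end{equation}
as $\zeta\to\infty$ with $|\arg\zeta|\le\pi/4$. For all $\zeta\ne0$ with $\re\zeta\ge0$ they also give
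\begin{equation}\label{bound}
|\psi(\zeta^2)|\le\frac{C(1+|\zeta|)^\kappa}{|\zeta|^{1/2}}e^{-2\re\zeta},\qquad
|\phi(\zeta^2)|\le\frac{C(1+|\zeta|)^{-\kappa}}{|\zeta|^{1/2}}e^{2\re\zeta}.
\end{equation}

For $\alpha\in\Delta_p$, let $\omega_\alpha$ be the probability measure with mass $\alpha_l^p$ at $\alpha_l$ for each $l$, and mass $\gamma$ at $0$. It depends continuously on $\alpha$ in the weak topology. Indeed, the atoms with positive limiting position converge together with their masses, and the remaining mass concentrates at $0$. The function $E=E_p$ satisfies
\begin{equation}\label{logder}
E(0)=1,\qquad \frac{E'(\zeta)}{E(\zeta)}=-\zeta^{p-1}\int\frac{\omega(da)}{1-a\zeta}
\end{equation}
with $\omega=\omega_\alpha$. Also $|E_p(\zeta)|\le e^{C|\zeta|^p}$, by the usual bound on Weierstrass factors. By Vitali's theorem, $E_p$ depends continuously on $\alpha$, locally uniformly on $\C$.

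\begin{prop}\label{A1}
Let $E$ satisfy \eqref{logder} for a probability measure $\omega$ on $[-\eps,1]$, where $0\le\eps\le1$. The following bounds hold with absolute constants.
\begin{enumerate}
\item[(i)] Let $p=2$. If $\xi$ is real and $1-a\xi>0$ on the support of $\omega$, then $0<E(\xi)\le(1+|\xi|)e^{-|\xi|}$. For $0\le t\le1/(2\eps)$ we have $|E(te^{\pm i\pi/3})|\ge ce^{t/8}$.
\item[(ii)] Let $p=3$ and $\eps=0$. For $t\ge0$ we have $|E(te^{\pm i\pi/5})|\ge ce^{ct^2}$ and $|E(-1\pm it)|\le Ce^{-t^2/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), the derivative of $\log E(\xi)$ with respect to $|\xi|$ is at most $-|\xi|/(1+|\xi|)$. On the rays we have $at\ge-1/2$, so
\[
\frac d{dt}\log|E(te^{i\pi/3})|=\int\frac{t(1+at)}{2(1-at+a^2t^2)}\,\omega(da)\ge\frac{t}{7(1+t)}.
\]
In (ii),
\begin{align*}
\frac d{dt}\log|E(te^{i\pi/5})|&=\cos\frac{2\pi}5\int\frac{t^2(1+at)}{|1-ate^{i\pi/5}|^2}\,\omega(da)\ge\frac{ct^2}{1+t},\\
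\frac d{dt}\log|E(-1+it)|&=-t\int\frac{2+a(1+t^2)}{(1+a)^2+a^2t^2}\,\omega(da)\le-\frac t2 .
\end{align*}
Integrate these inequalities, using $E(-1)\le e^{1/3}$ in the last one.
\end{proof}

\begin{prop}\label{A2}
Let $I=(0,\infty)$ or $I=\R$. Suppose that the continuous kernels of a sequence of determinantal processes converge locally uniformly on $I^2$ to $\mathbb K$. Suppose also that, near the left end of $I$, their diagonals are bounded by one integrable function. Then the points satisfy $t_j\Rightarrow\mathbb K$.
\end{prop}

\begin{proof}
The $k$-point functions converge locally uniformly. By Hadamard's inequality they are at most $C^kk^{k/2}$ on compact sets. So the joint generating functions of the numbers of points in compact intervals converge. The processes therefore converge in law to a determinantal process with kernel $\mathbb K$.

The bound on the diagonal makes the probability of a point near the left end of $I$ uniformly small. Hence the numbers of points in the sets $I\cap(-\infty,t]$ converge jointly. This is equivalent to the convergence of the ordered points.
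\end{proof}

\end{document}
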